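\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PSL}{\mathrm{PSL}_2(\C)}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Recognizing knots with non-integer Seifert fibered $L$-space surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Gordon predicts that a knot with a non-integer Seifert fibered surgery is a torus knot or a cable of a torus knot. Earlier Floer theoretic work shows, in many cases, that some knot of this kind has the same surgery. We identify the original knot. Suppose that a positive non-integer surgery on $K$ is a small Seifert fibered $L$-space bounding a positive definite plumbing. We show that $K$ is a torus knot or a cable of a torus knot, unless the slope is $ab+1/q$ and $K$ shares this surgery and its Alexander polynomial with an $(a,b)$-cable of a torus knot.
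\end{abstract}
\maketitle

\section{Introduction}
Seifert fibered surgeries on hyperbolic knots are plentiful, but every known example has integer slope. Gordon conjectured that this is always so \cite[Conjecture~4.8]{Gordon}. By \cite[Section~2]{IM} his conjecture can be put as follows.

\begin{conj}\label{conj}
If $S^3_{p/q}(K)$ is Seifert fibered and $q\ge2$, then $K$ is a torus knot or a cable of a torus knot.
\end{conj}

By \cite{CGLS,BZ}, the open case is that of \emph{small} Seifert fibered spaces, meaning those which fiber over $S^2$ with three exceptional fibers. Let $e(Y)$ be the central weight of the minimal definite star-shaped plumbing bounded by such a rational homology sphere $Y$. Issa and McCoy proved the following realization theorem \cite{IM}. If $Y\cong S^3_{p/q}(K)$ with $p/q>0$ a non-integer and $e(Y)\notin\{1,2,-1\}$, then some torus knot or cable of a torus knot has the same $p/q$-surgery and Alexander polynomial as $K$. All these spaces are $L$-spaces. Their theorem does not say whether $K$ can be hyperbolic.

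Our main result addresses the knot itself, and it includes the $L$-spaces with $e(Y)=2$.

\begin{thm}\label{thm:main}
Let $Y$ be a small Seifert fibered $L$-space with $e(Y)>0$. Suppose that $Y\cong S^3_{p/q}(K)$, where $p/q>0$ and $q\geq2$. Then one of the following holds:
\begin{enumerate}[(i)]
\item $K$ is a torus knot or a cable of a torus knot;
\item $K$ is hyperbolic, and there is a cable $K'=C_{a,b}\circ T_{r,s}$ of a non-trivial torus knot, of winding number $a\ge 2$, such that
\[
p/q=ab+1/q,\qquad S^3_{p/q}(K')\cong Y,\qquad \Delta_K=\Delta_{K'}.
\]
\end{enumerate}
\end{thm}

Thus, for these spaces, Conjecture~\ref{conj} holds whenever $p\not\equiv1\pmod q$, whenever $\lfloor p/q\rfloor$ is a prime power, and whenever $\Delta_K$ is not the Alexander polynomial of a cable of a non-trivial torus knot. Half-integer slopes are included. The theorem also completes the realization problem for $L$-spaces.

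\begin{cor}\label{cor}
If a positive non-integer surgery $S^3_{p/q}(K)$ is a small Seifert fibered $L$-space, then there is a torus knot or cable of a torus knot $K'$ with $S^3_{p/q}(K')\cong S^3_{p/q}(K)$ and $\Delta_{K'}=\Delta_K$.
\end{cor}

These results fall short of Conjecture~\ref{conj}. We do not exclude alternative (ii), which the conjecture says is empty. For $e(Y)<0$ we add nothing to \cite{IM}, and we do not treat spaces which are not $L$-spaces.

The proof has three steps. First, we glue the trace of a surgery to the plumbing. The result is indefinite, so the changemaker obstruction of Greene \cite{Greene} and Gibbons \cite{Gibbons} used in \cite{IM} is unavailable. However, Gay's handles \cite{Gay,EMPR} make it a symplectic rational surface, and Riemann--Roch takes the place of the changemaker condition. The counting formula involved is of the kind used by Borodzik and Livingston for cuspidal curves \cite{BL}. Secondly, we find an exceptional class which pairs with the plumbing in one of two ways: at a vertex or at an edge. This is analogous to the analysis of vertex sets in \cite[Section~5]{IM}, and the edge case leads to (ii). Thirdly, in the vertex case a holomorphic sphere gives a cobordism from the exterior of a cable of $K$ to a graph manifold. Representations extend over this cobordism, which contradicts Culler--Shalen theory if $K$ is hyperbolic. The plan of following a Floer theoretic realization result with Culler--Shalen theory was used for finite surgeries by Ni and Zhang \cite{NZ}.

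Section~\ref{sec:surg} contains the facts we need about surgeries and representations, and Section~\ref{sec:plumb} those about plumbings. The rational surface is built in Section~\ref{sec:surface} and its lattice is analysed in Section~\ref{sec:lattice}. Section~\ref{sec:realize} constructs $K'$, Section~\ref{sec:vertex} rules out the vertex case, and Section~\ref{sec:proof} assembles the proofs.

\section{Seifert fibered surgeries}\label{sec:surg}
We write $E(K)$ for the exterior of $K$.

\begin{lemma}\label{lem:reduce}
Suppose that $S^3_{p/q}(K)$ is a small Seifert fibered $L$-space, where $p/q>0$ and $q\ge2$. If $K$ is not a torus knot or a cable of a torus knot, then $K$ is hyperbolic and $p\equiv\pm1\pmod q$.
\end{lemma}
\begin{proof}
Suppose first that $K$ is hyperbolic. It is fibered, being an $L$-space knot. We use the results of Gabai, Brittenham and Claus in the form stated in \cite[Theorems~2.2, 2.4, 2.5]{Ni}. The stable lamination has degeneracy locus $m/0$ or $m/1$. It remains essential in any filling at distance at least two from this locus, and a small Seifert fibered space with an essential lamination has a taut foliation, so is not an $L$-space. Hence the distance from $p/q$ is at most one. As $q\ge2$, the locus is $m/1$ and $|p-qm|=1$.

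Otherwise, the proof of \cite[Lemma~2.1]{IM} shows that $K$ is an $(a,b)$-cable of a hyperbolic knot $K_0$, with $p=qab\pm1$ and $S^3_{p/q}(K)\cong S^3_{p/(qa^2)}(K_0)$. The first paragraph gives $p\equiv\pm1\pmod{qa^2}$. This is impossible, since $a\geq 2$ is coprime to $b$.
\end{proof}

By a \emph{family} of representations we mean a complex analytic family $\rho_t$ of representations in $\PSL$, with $t$ in a small disk about $0$.

\begin{lemma}\label{lem:CS}
Let $K$ be hyperbolic, with $Y=S^3_{p/q}(K)$ a small Seifert fibered rational homology sphere and $q\ge2$. There is a family $\rho_t$ on $\pi_1E(K)$ such that $\rho_0$ is non-trivial and factors through $\pi_1Y$, and $\tr^2\rho_t(\alpha)$ is non-constant for every peripheral $\alpha\ne1$.
\end{lemma}
\begin{proof}
Let $\mu$ be the meridian and $\beta$ the slope $p/q$. Both fillings are irreducible and non-Haken, and their distance exceeds one. So neither slope is a boundary slope \cite[Theorem~2.0.3]{CGLS}. Let $R_0$ be the component of the $\mathrm{SL}_2(\C)$-representation variety containing a discrete faithful representation.

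Suppose that no representation in $R_0$ sends $\beta$ to $\pm1$ and has non-cyclic image in $\PSL$. Then \cite[Propositions~1.5.2 and 1.6.1]{CGLS} show that $\beta$, like $\mu$, has minimal Culler--Shalen norm. Two slopes of minimal norm which are not boundary slopes have distance at most one \cite[Section~1.1]{CGLS}, a contradiction.

So there is such a representation $\rho_0$. Join it to a discrete faithful representation by an irreducible curve in $R_0$, and take a branch at $\rho_0$. The peripheral traces are non-constant by \cite[Proposition~1.1.1]{CGLS}.
\end{proof}

\begin{lemma}\label{lem:graph}
Let $M$ have torus boundary and be obtained by gluing Seifert fibered pieces with orientable bases along tori, in the pattern of a tree. For any family on $\pi_1M$, some non-trivial element of $\pi_1\partial M$ has constant $\tr^2$.
\end{lemma}
\begin{proof}
Induct on the number of pieces, and let $M_0$ be the piece containing $\partial M$. If its fiber has constant $\tr^2$, we are done. Otherwise, for generic $t$, the fiber is diagonalizable of infinite order. Then $\pi_1M_0$ is diagonal, and eigenvalues define a character of $H_1(M_0)$. By induction each other boundary torus of $M_0$ contains a non-zero class with constant eigenvalue. Fill these tori along those slopes. A multiple of the rational longitude of the resulting manifold is a combination of these classes in $H_1(M_0)$, so it has constant eigenvalue.
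\end{proof}

\begin{lemma}\label{lem:extend}
Let $(X,M)$ be a pair of connected finite complexes and $\rho\colon\pi_1X\to\PSL$ a representation with $H^2(X,M;\mathrm{Ad}\,\rho)=0$. Then every family on $\pi_1M$ starting at $\rho|_M$ extends to $\pi_1X$, after shrinking the disk.
\end{lemma}
\begin{proof}
The obstruction to lifting a deformation on $X$ across a small extension of Artin rings, compatibly with a given lift on $M$, lies in $H^2(X,M;\mathrm{Ad}\,\rho)$ tensored with the kernel of the extension. So the restriction map of representation schemes is smooth at $\rho$, and analytic arcs lift.
\end{proof}

\section{Seifert fibered spaces and plumbings}\label{sec:plumb}
Let $\Lambda$ be the lattice of a positive definite plumbing tree of spheres. We write $Q(x,y)$ for the pairing, in which adjacent vertices pair to $-1$, and $Q(x)=Q(x,x)$. For a characteristic covector $c$ put
\[
w_c(y)=\tfrac12\big(Q(y)-c(y)\big)\in\Z .
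\]
Then $c$ has minimal norm in $c+2\Lambda$ if and only if $w_c\ge0$. In that case we call $c$ \emph{minimal}. The \emph{canonical} covector is given by $c_{\rm can}(v)=Q(v)-2$ for all vertices $v$.

By N\'emethi's theorem \cite{Nem} and Artin's rationality criterion, the boundary is an $L$-space if and only if $w_{c_{\rm can}}(x)\ge1$ for every non-zero $x$ with non-negative coefficients. A star-shaped graph with three legs and central weight one fails this test at $x=2v_0+v_1+v_2+v_3$, where $v_0$ is the center and the $v_i$ are its neighbours. So a small Seifert fibered $L$-space has $|e(Y)|\ge2$.

From now on $Y$ is a small Seifert fibered $L$-space with $e(Y)\ge2$, $P$ is its positive definite plumbing, and $\Lambda$ is the lattice of $P$. Replacing the coefficients of a vector by their absolute values does not increase its norm, so
\begin{equation}\label{eq:artin}
Q(x)\ge2+\sum_v|x_v|\,(Q(v)-2)\qquad\text{for } 0\neq x=\sum_v x_vv .
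\end{equation}
For quasi-alternating graphs this is \cite[Lemma~3.6]{IM}. It shows that $Q(x)\geq Q(v)$ whenever $x_v\ne0$. Consequently $\Lambda$ has no vectors of norm one, and vectors of norm two are supported on vertices of weight two. Moreover each vertex lies in one summand of any orthogonal splitting, so $\Lambda$ is indecomposable.

Call a characteristic covector $c$ \emph{Stein} if $|c(v)|\le Q(v)-2$ for all vertices $v$. By \eqref{eq:artin},
\begin{equation}\label{eq:stein}
w_c(y)\geq1\qquad\text{if $c$ is Stein and $y\ne0$.}
\end{equation}
In particular distinct Stein covectors represent distinct spin$^c$ structures on $Y$.

We use two further results. Both also hold for lens spaces and their linear plumbings with weights at least two.
\begin{enumerate}[(P1)]
\item The correction term $d(Y,\mathfrak s)$ is the minimum of $(|c|^2-\rk\Lambda)/4$ over characteristic covectors representing $\mathfrak s$ \cite{OSplumb}.
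\item Every tight contact structure on $-Y$ is filled by a Stein structure on $-P$ whose canonical class is a Stein covector, and is determined up to isotopy by this covector. This is due to Ghiggini for $e(Y)=2$ \cite{Ghiggini}, to Wu for $e(Y)\ge3$ \cite{Wu}, and to Giroux and Honda for lens spaces \cite{Honda}.
\end{enumerate}

\section{A rational surface}\label{sec:surface}
Throughout Sections~\ref{sec:surface}--\ref{sec:vertex} we assume that $Y\cong S^3_{p/q}(K)$, where $K$ is hyperbolic, $p>0$ and $q\ge2$. By Lemma~\ref{lem:reduce}, $p\equiv\pm1\pmod q$. Put $n=\lceil p/q\rceil$ and $g=g(K)$.

We recall the standard properties of $L$-space knots \cite{OSlens,OSrat,HW}. The knot $K$ is fibered, its open book supports the tight structure on $S^3$, and its $L$-space slopes form the interval $[2g-1,\infty]$. Thus $n\ge2g$. Also $g\ge2$, since the only $L$-space knot of genus one is the trefoil. We may write
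\[
\frac{t^g\Delta_K(t)}{1-t}=\sum_{j\in S}t^j,\qquad R(x)=\#\{j\in S: j\le x\},
\]
where $S\subset\Z_{\ge0}$ contains $0$ but not $1$, and $j\in S$ if and only if $2g-1-j\notin S$. Let $s_1$ be the least positive element of $S$. Then $2\le s_1\le2g-2$.

Let $J$ be the cable of $K$ with winding number $q$ and cabling slope $pq$. Then
\[
S^3_{pq}(J)=L\#Y,\qquad L=S^3_{q/p}(\text{unknot}),
\]
so $J$ is an $L$-space knot. By the cabling formula for the Alexander polynomial, its counting function satisfies $R_J(x)=R(x/q)$ for $x<p$, and
\[
\gamma:=pq+2-2g(J)=p-q(2g-1)+1\ge2 .
\]
The lens space $L$ bounds a positive definite linear plumbing $P_N$. Its lattice $N$ is $\langle q\rangle$ if $p\equiv1\pmod q$, and $A_{q-1}$ if $p\equiv-1\pmod q$.

Let $W$ be the trace of $pq$-surgery on $J$, and set
\[
Z=W\cup-(P_N\natural P),\qquad H=H_2(Z).
\]
Let $B\in H$ generate $H_2(W)$, and define $\deg D=B\cdot D$. Then $B^2=pq$, the map $\deg\colon H\to\Z$ is onto, and its kernel is $N\oplus\Lambda$ with intersection form $-Q$.

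\begin{prop}\label{prop:sympl}
The manifold $Z$ has a symplectic form with the following properties. The core of the $2$-handle of $W$, together with a pushed-in page of $J$, is a symplectic surface $C$ in the class $B$. The canonical class $k$ satisfies $\deg k=-\gamma$ and restricts to Stein covectors on $N$ and $\Lambda$. Finally, $H$ has an orthogonal basis $\ell,E_1,E_2,\dots$ with $\ell^2=1$ and $E_i^2=-1$, in which
\[
k=-3\ell+\sum E_i,\qquad B=d\ell-\sum m_iE_i,\qquad m_1\ge m_2\ge\dots>0,\qquad d\ge m_1+m_2+m_3 .
\]
\end{prop}
\begin{proof}
Gay showed that a $2$-handle attached to a convex filling along the binding of a supporting open book, with framing greater than the page framing, can be made symplectic with concave boundary \cite{Gay}. The core is symplectic, and the new contact structure is supported by the induced rational open book \cite[Section~2]{EMPR}. This makes $W$ a concave filling of a contact structure $\xi$ on $-(L\#Y)$, containing the symplectic surface $C$. Adjunction gives $\deg k=-\gamma$.

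The contact invariant of $\xi$ is the image of the generator of the bottom filtration level of the knot Floer complex of the binding \cite{HP}. Since $pq>2g(J)-1$, the binding is Floer simple \cite{RR}, so this image is non-zero. Thus $\xi$ is tight. It is a connected sum of tight structures \cite{Colin}, so by (P2) it is filled by a Stein structure on $-(P_N\natural P)$.

The resulting form $\omega$ on $Z$ vanishes on $N\oplus\Lambda$, so $[\omega]$ is a positive multiple of $B$. Hence $k\cdot[\omega]<0$. As $b_1(Z)=0$, Liu's theorem \cite{Liu} shows that $Z$ is a blow-up of $\C P^2$. The basis is provided by the reduced form of the symplectic class \cite{LL,KK}.
\end{proof}

Put $\chi(D)=1+\frac12(D^2-k\cdot D)$. We will constantly use the identities
\[
\chi(D+D')=\chi(D)+\chi(D')-1+D\cdot D',\qquad \chi(k-D)=\chi(D).
\]

\begin{prop}\label{prop:count}
For every integer $x$ with $-\gamma<x<p$,
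\[
\max\{\chi(D):\deg D=x\}=R(x/q).
\]
A class $D$ attains the maximum if and only if $2D-k$ restricts to minimal covectors on $N$ and $\Lambda$.
\end{prop}
\begin{proof}
The characteristic vector $c=2D-k$ has $c\cdot B=pq-2i$, where $i=g(J)-1-x$. As $D$ varies, the restriction of $c$ to $N\oplus\Lambda$ runs over all representatives of one spin$^c$ structure on $L\#Y$. For $|i|\le pq/2$ its correction term is
\[
\frac{(pq-2i)^2-pq}{4pq}-2R_J(x);
\]
see \cite{OSrat,BL}. Since $k^2=\sigma(Z)+8$, we have $\chi(D)=(c^2-\sigma(Z))/8$. So (P1) gives the result for $-\gamma/2\le x<p$. The remaining degrees follow on replacing $D$ by $k-D$.
\end{proof}

It is convenient to realize $(H,k)$ algebraically. Let $X$ be the blow-up of $\C P^2$ at very general points of a smooth cubic, and let $\Gamma\in|-K_X|$ be the proper transform of the cubic. Identify $(\mathrm{Pic}\,X,K_X)$ with $(H,k)$ using Proposition~\ref{prop:sympl}. Curves are irreducible, and the zero class counts as effective.

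\begin{lemma}\label{lem:curves}
\begin{enumerate}[(i)]
\item A curve $G\neq\Gamma$ satisfies $G\cdot\Gamma\ge1$. It is either a $(-1)$-curve, or has $G^2\ge0$ and $\chi(G)\ge2$.
\item Every curve has positive degree.
\item If $\chi(D)\ge1$ and $\deg D>-\gamma$, then $D$ is effective. In particular, a non-zero class of degree zero has $\chi\le0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The restriction $\mathrm{Pic}\,X\to\mathrm{Pic}\,\Gamma$ is injective, so no curve misses $\Gamma$. Adjunction now gives (i).

The class $B$ is a non-negative combination of $\ell$, $\ell-E_1$, $2\ell-E_1-E_2$ and the classes $\Gamma+\sum_{j>i}E_j$ for $i\ge3$. It is therefore non-negative on all curves other than $\Gamma$ and the $E_j$, and it is positive on these. A curve of degree zero has negative square, so it would be a $(-1)$-curve. But $N\oplus\Lambda$ has no vector of norm one. This proves (ii).

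In (iii), $k-D$ has negative degree and so is not effective. Apply Riemann--Roch.
\end{proof}

\section{Analysis of the lattice}\label{sec:lattice}
\subsection{Small curves}
Call a $(-1)$-curve \emph{small} if its degree is less than $q$. Distinct small curves $e,e'$ are disjoint, because $\chi(e+e')=1+e\cdot e'$ and $\deg(e+e')<qs_1$. So $H=U\oplus I$, where $I$ is spanned by the small curves and $U$ is the Picard lattice of the surface obtained by contracting them.

\begin{lemma}\label{lem:nef}
Let $j\in S$ with $0<j\le n-2$. If $\deg D=qj$ and $\chi(D)=R(j)$, then $D$ is nef, $D\cdot\Gamma\ge1$, and $D\in U$.
\end{lemma}
\begin{proof}
The class $D$ is effective, and every class of degree in $(-\gamma,qj)$ has smaller $\chi$. Since $\chi(D-\Gamma)=\chi(D)-D\cdot\Gamma$, we get $D\cdot\Gamma\ge1$. If a $(-1)$-curve $e$ had $D\cdot e<0$, then $D-e$ would be effective with $\chi(D-e)\ge\chi(D)$. So $D$ is nef. If $e$ is small, then $\deg(D+e)<q(j+1)<p$. Thus $\chi(D)+D\cdot e=\chi(D+e)\le R(j)$, which forces $D\cdot e=0$.
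\end{proof}

Fix a class $F$ with $\deg F=qs_1$ and $\chi(F)=2$. The lemma applies to $F$.

\begin{lemma}\label{lem:smallsum}
If $0\le\deg G<q$ and $\chi(G)=1$, then $G$ is a sum of distinct small curves.
\end{lemma}
\begin{proof}
The class $G$ is effective. We have $2+F\cdot G=\chi(F+G)\le R(s_1)=2$, so $\Gamma$ is not a component of $G$. A component with $\chi\ge2$ would have degree at least $qs_1$. Hence $G=\sum w_ie_i$ with the $e_i$ small, and $\chi(G)=1-\sum w_i(w_i-1)/2$.
\end{proof}

Set $(h,l)=(1,q-1)$ if $p\equiv1\pmod q$, and $(h,l)=(q-1,1)$ if $p\equiv-1\pmod q$. For $q=2$ these agree.

\begin{prop}\label{prop:model}
There are exactly $q$ small curves, and $N\subset I$. They can be labelled $e_1,\dots,e_h,f_1,\dots,f_l$ so that each $f_i$ has degree one and $\varepsilon=e_1+\dots+e_h$ has degree $q-1$. There is a class $A\in U$ with $\deg|_U=qA\cdot(-)$, and
\[
A^2=n,\qquad k\cdot A=2g-2-n .
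\]
Finally, $\Lambda$ consists of the vectors
\begin{equation}\label{eq:model}
y=x-t\varepsilon-\sum_{i=1}^lu_if_i,\qquad x\in U,\quad t=A\cdot x=\sum_iu_i,
\end{equation}
and $Q(y)=-x^2+ht^2+\sum u_i^2$.
\end{prop}
\begin{proof}
Since $H$ is unimodular, the map $H\to N^*/N\cong\Z/q$ is onto. It kills $N\oplus\Lambda$, so it is reduction of the degree modulo $q$, up to a unit. This has three consequences.
\begin{itemize}
\item No small curve is orthogonal to $N$.
\item By Proposition~\ref{prop:count}, every minimal covector of $N$ is the restriction of $2G-k$ for some $G$ as in Lemma~\ref{lem:smallsum}.
\item The class $F$ is orthogonal to $N$. Indeed, $2F-k$ and $-k$ restrict to minimal covectors in the same class, and by \eqref{eq:stein} this class has only one.
\end{itemize}

Let $E$ be a vertex of $N$, and put $b=-E^2$ and $\kappa=k\cdot E$. There are minimal covectors of $N$ taking the values $b$ and $-b$ on $E$. For $\langle q\rangle$ this is clear, and for $A_{q-1}\subset\Z^q$ restrict vectors with entries $\pm1$. Let $b_e=E\cdot e$ for $e$ small. Let $\Sigma_+$ and $-\Sigma_-$ be the sums of the positive and of the negative $b_e$. The second consequence gives $\Sigma_\pm\ge(b\pm\kappa)/2$.

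The projection $E'=E+\sum b_ee$ of $E$ to $U$ therefore satisfies
\[
E'^2=\sum b_e^2-b\ge\Sigma_++\Sigma_--b\ge0 .
\]
Also $F\cdot E'=0$ and $F^2\ge0$. By the Hodge index theorem, $E'^2=0$ and $E'$ is a rational multiple of $F$. Equality then holds throughout, so all $b_e\in\{0,\pm1\}$ and $k\cdot E'=\kappa-\Sigma_++\Sigma_-=0$. As $k\cdot F<0$, we get $E'=0$. Thus $E$ is a signed sum of $b$ distinct small curves.

By Lemma~\ref{lem:smallsum} some small curve has degree one. If $N=A_{q-1}$, each vertex is a difference of two small curves of equal degree. So there are $q$ small curves, all of degree one. If $N=\langle q\rangle$, there are again $q$ small curves, and they have degree $1$ or $q-1$ according to the sign of $b_e$. Since $\deg E=0$, we get $\pm E=e_1-f_1-\dots-f_{q-1}$ with $\deg e_1=q-1$ and $\deg f_i=1$.

As $U$ is orthogonal to $N$, degrees on $U$ are divisible by $q$. So $B=qA-\sum(\deg e)\,e$ with $A\in U$, summed over the small curves. The values of $A^2$ and $k\cdot A$ follow from $B^2=pq$ and $k\cdot B=-\gamma$. Lastly, $\Lambda$ is the orthogonal complement of $B$ and $N$, which gives \eqref{eq:model}.
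\end{proof}

\subsection{The counting function on $U$}
In this subsection we work on the surface obtained by contracting the small curves, and \emph{degree} means pairing with $A$. Its canonical class $k_0$ is the projection of $k$ to $U$. We again write $\Gamma$ for its anticanonical curve, which has degree $n+2-2g\ge2$. The proofs of Lemma~\ref{lem:curves}(i) and (iii) apply to this surface, and its curves have positive degree. Define
\[
M(j)=\max\{\chi(D):D\in U,\ A\cdot D=j\},
\]
with $M(j)=-\infty$ if there is no such class. For $D\in U$,
\begin{equation}\label{eq:period}
\chi(D)-\chi(D-A)=A\cdot D+1-g .
\end{equation}
Proposition~\ref{prop:count} gives $M(j)\le R(j)$ for $0\le j<n$. By Lemma~\ref{lem:nef}, equality holds when $j\in S$ and $j\le n-2$.

\begin{lemma}\label{lem:firstgap}
We have $M(j)=1$ for $0\le j<s_1$.
\end{lemma}
\begin{proof}
First let $j\le s_1-2$. Choose $G\in H$ with $B\cdot G=qj+q-1$ and $\chi(G)=1$. For $e$ small we have $B\cdot(G+e)<qs_1$, so $G\cdot e\le0$. Thus $G=D+\sum w_ee$ with $w_e\geq0$ and $D\in U$ effective. Since $\chi(D)\le1$ and $\chi(G)=\chi(D)-\sum w_e(w_e-1)/2$, we get $\chi(D)=1$ and $w_e\le1$. The number $B\cdot\sum w_ee$ is congruent to $-1$ modulo $q$ and is at most $2q-2$. So it equals $q-1$, and $A\cdot D=j$.

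Now suppose that $M(s_1-1)<1$. Then no $(-1)$-curve $e$ of degree one has $F\cdot e=0$, since otherwise $\chi(F-e)=1$. If $s_1\ge3$, then $M(1)=1$, so there is a $(-1)$-curve $e$ of degree one, and $F\cdot e\ge1$. Since $F$ is nef with $\chi(F)=2$ and $k_0\cdot F<0$, we have $F^2\in\{0,1\}$.

\textbf{Case $F^2=0$ and $\rk U\ge3$.} The class $F$ defines a conic bundle, which has a reducible fiber $e'+e''$. If $s_1=2$, both components have degree one, a contradiction. If $s_1\ge3$, then $e$ meets $e'$, say. So $\chi(e+e')\ge2$ and $1+A\cdot e'\ge s_1$. Then $e''$ has degree one, again a contradiction.

\textbf{Case $F^2=0$ and $\rk U=2$.} Here $k_0^2=8$. By the Hodge index theorem, $\gamma_0=-k_0\cdot A$ satisfies $\gamma_0^2\ge8n$, so $\gamma_0\geq6$. For each $j$ with $2g\le j\le n-2$ there is $D$ of degree $j$ with $\chi(D)=j+1-g$. By \eqref{eq:period}, $\chi(D-A)=0$, so $2(D-A)-k_0$ is isotropic. These vectors have degrees $4-\gamma_0,6-\gamma_0,\dots,\gamma_0-4$.

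If $\gamma_0$ is odd, one of them has degree one. If $\gamma_0$ is even, the one of degree zero vanishes. Then $k_0\in2U$, and half of the one of degree two is integral. In both cases there is an isotropic class of degree one. It pairs positively with $-k_0$, so it has $\chi\ge2$. This contradicts $R(1)=1$.

\textbf{Case $F^2=1$.} The class $k_0+F$ has $\chi=1$, so it is effective. It is orthogonal to $F$, so its components are $(-1)$-curves orthogonal to $F$. Suppose that $e'$ is one of them. Then $A\cdot e'\ge2$. Since $F=\Gamma+(k_0+F)$, we get $s_1\ge4$, so $e$ exists. It is not a component of $k_0+F$, and hence $(F-e')\cdot e\ge\Gamma\cdot e=1$. Thus $\chi(F-e'+e)\ge2$ in a degree less than $s_1$, which is impossible. So $F=-k_0$, and the surface is a del Pezzo surface of degree one.

If $s_1=2$, then $n=2g\ge4$, and the Hodge index theorem forces $A=2F$. By \eqref{eq:model}, the unimodular lattice $F^\perp\cong E_8$ is then a proper summand of $\Lambda$. But $\Lambda$ is indecomposable.

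If $s_1\ge3$, consider the $56$ $(-1)$-curves disjoint from $e$. They are the lines on a del Pezzo surface of degree two. The involution $e'\mapsto\bar e'=F+e-e'$ permutes them, and the degrees of $e'$ and $\bar e'$ sum to $s_1+1$. If $e'$ and $e''$ are disjoint, then $\chi(\bar e'+e'')=2$, which gives $A\cdot e''\ge A\cdot e'-1$. The disjointness graph of the $56$ lines is connected. So their degrees form an interval of integers symmetric about $(s_1+1)/2$.

It suffices to show that this interval contains $s_1-1$. This is clear if $s_1=3$. If $s_1\ge4$, then $M(2)=1$. An effective class of degree two with $\chi=1$ is not $2e$, so it contains a $(-1)$-curve $e'\ne e$ of degree at most two. This curve is disjoint from $e$, as $A\cdot(e+e')<s_1$. So the interval reaches from at most $2$ to at least $s_1-1$.
\end{proof}

\begin{prop}\label{prop:M}
For all $j\in\Z$,
\[
M(j)-M(j-1)=\lfloor j/n\rfloor+\mathbf 1_S(j\bmod n).
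\]
\end{prop}
\begin{proof}
By \eqref{eq:period} it is enough to show that $M(j)=R(j)$ for $0\le j<n$.

Let $j\le2g-1$, and let $j'$ be the largest element of $S$ with $j'\le j$. Take a nef class $D$ of degree $j'$ with $\chi(D)=R(j')$. Since $\chi(D+F)>\chi(D)$, we have $j-j'<s_1$. Lemma~\ref{lem:firstgap} gives an effective $G$ of degree $j-j'$ with $\chi(G)=1$. Then $\chi(D+G)\ge R(j)$.

The integers $2g\le j\le n-2$ lie in $S$. Finally, if $D$ has degree $2g-1$ and $\chi(D)=g$, then $k_0+2A-D$ has degree $n-1$ and $\chi=n-g=R(n-1)$.
\end{proof}

\subsection{Vertices and edges}
Let $f=f_l$, and define $\varphi\in\Lambda^*$ by $\varphi(y)=f\cdot y$. In the coordinates \eqref{eq:model}, $\varphi(y)=u_l$. The projection $f_N$ of $f$ to $N\otimes\mathbb Q$ has $f_N^2=-h/q$ and $k\cdot f_N=-(l-1)/q$. Let $m\in\Lambda$ be the vector with $Q(m,-)=p\varphi$, so that $f=B/pq+f_N-m/p$. From $f^2=k\cdot f=-1$ we obtain
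\begin{equation}\label{eq:norm}
|\varphi|^2=\frac{p'}p,\quad\text{where }p'=\frac{lp+1}q,\qquad\text{and}\qquad \frac{k\cdot m}{p}=1+\frac{2g-1}p-|\varphi|^2 .
\end{equation}

\begin{lemma}\label{lem:convex}
Let $c$ be a Stein covector of $\Lambda$. Then $w_c(y)\ge\varphi(y)^2/2$ for all $y$. If $w_c(y)=\varphi(y)=2$, then $h=1$ and
\[
y=y_*:=-k_0-2\varepsilon-2f,\qquad c=Q(y_*,-)-2\varphi,\qquad Q(y_*)=\rk U-2 .
\]
\end{lemma}
\begin{proof}
Write $c$ as the restriction of $2(D+z)-k$, with $D\in U$ and $z\in I$, and put $j_0=A\cdot D$. Then $w_c(y)=\chi(D+z)-\chi(D+z+y)$. In the coordinates \eqref{eq:model} this reads
\[
w_c(y)=\chi(D)-\chi(D+x)+\tfrac12(ht^2+c_0t)+\tfrac12\sum_{i=1}^l(u_i^2+c_iu_i),
\]
where $c_1,\dots,c_l$ are odd. For fixed $u_1,\dots,u_l$, minimizing over $x$ replaces the terms before the sum by
\[
\psi(t)=\chi(D)-M(j_0+t)+\tfrac12(ht^2+c_0t).
\]

By Proposition~\ref{prop:M}, $\psi$ has non-negative second differences, with one exception. If $h=1$, $n=2g$ and $j_0+t\equiv-1\pmod n$, the second difference is $-1$. Call such a $t$ \emph{exceptional}. The second differences at its two neighbours equal $2$. So if we lower $\psi$ by $1/2$ at each exceptional $t$, it becomes convex.

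Let $\bar w(y)$ be $w_c(y)$ lowered in the same way, and put
\[
V(u)=\min\{\bar w(y):\varphi(y)=u\}-u^2/2 .
\]
Up to a linear term, $V$ is an infimal convolution of convex functions on $\Z$, so it is convex. We have $V(0)\le0$, and $V(\pm1)\ge0$ by \eqref{eq:stein}. Hence $V(u)\ge0$ for $u\neq0$. This proves the inequality.

Suppose that $w_c(y)=\varphi(y)=2$. Convexity gives $V(0)=V(1)=V(2)=0$. So the function $\bar w-\varphi^2/2$ is non-negative, and it vanishes at $0$, at $y$, and at some $y_1$ with $\varphi(y_1)=1$. Eliminate $u_l=t-\sum_{i<l}u_i$. For $i<l$ the variable $u_i$ now occurs only in the summand $\frac12(u_i^2+(c_i-c_l)u_i)$. This has a unique minimizer, as $c_i-c_l$ is even. Therefore $c_i=c_l$, and $u_i=0$ at all three points.

So $y_1$ has $t=1$ and $y$ has $t=2$. Since $\bar w(y_1)=1/2$, the value $t=1$ is exceptional. Thus $h=1$, $n=2g$ and $j_0=rn-2$ for some $r\in\Z$. Both $D$ and $D+x$ maximize $\chi$ in their degrees. The only maximizer in degree zero is $0$. By \eqref{eq:period} and the symmetry $D\mapsto k_0-D$, we get $D+x=rA$ and $D=k_0+rA$. Hence $y=y_*$, and $Q(y_*)=8-k_0^2=\rk U-2$.

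Finally, since the $c_i$ with $i\geq1$ agree, $c$ differs from $Q(y_*,-)-2\varphi$ by a multiple of the functional $t$. Evaluating at $y_*$ shows that this multiple is zero.
\end{proof}

Reflection in a weight two vertex of $N$ or $\Lambda$ preserves $B$, $k$ and all Stein covectors. We may replace $f$ by its image under such a reflection. This preserves $f^2=k\cdot f=-1$, $\deg f=1$, equation \eqref{eq:norm}, and the inequality in Lemma~\ref{lem:convex}. Write $v^*$ for the functional dual to a vertex $v$.

\begin{prop}\label{prop:dichotomy}
After such reflections, one of the following holds:
\begin{enumerate}
\item[(V)] $\varphi=\pm v^*$ for a vertex $v$;
\item[(E)] $\varphi=\pm(v^*-w^*)$ for adjacent vertices $v,w$, where $w$ is further from the center, and $w$ or some vertex beyond it has weight at least three.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:convex} with $c=c_{\rm can}$. It shows that $|\varphi(v)|\le1$ for every vertex, and $|\varphi(v+w)|\le1$ for adjacent vertices. So if $\varphi$ is not non-zero on two non-adjacent vertices, it is $\pm v^*$ or $\pm(v^*-w^*)$.

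Suppose instead that $\varphi(v),\varphi(w)\neq0$ with $v,w$ non-adjacent. Put $y=\varphi(v)v+\varphi(w)w$. Choose a Stein covector $c$ with $c(v)=\varphi(v)(Q(v)-2)$ and $c(w)=\varphi(w)(Q(w)-2)$. Then $w_c(y)=\varphi(y)=2$. By Lemma~\ref{lem:convex}, $y=y_*$ and $c$ is uniquely determined. Hence every other vertex $u$ has weight two, and
\[
0=c(u)=Q(y,u)-2\varphi(u).
\]
So $u$ is adjacent to both of $v,w$ or to neither. It follows that $v$ and $w$ are leaves attached to the center $v_0$. Moreover $\varphi(v_0)=-\frac12(\varphi(v)+\varphi(w))$, and $\varphi$ vanishes on the third leg.

If $\varphi(v)=\varphi(w)$, reflection in $v_0$ moves $\varphi$ onto the edge joining $v_0$ to the third leg. If $\varphi(v)=-\varphi(w)$ and one of $v,w$ has weight two, reflection in that vertex returns us to the previous situation.

There remains the case $\varphi=\pm(v^*-w^*)$ with both weights at least three. Then $\varphi$ vanishes on vectors of norm two. This excludes $l\ge2$, because of $f_1-f_l$. So $q=2$ and $\rk U=\rk\Lambda$. The number $\nu=Q(v)+Q(w)=\rk\Lambda-2\geq 6$ is the number of weight two vertices. Computing determinants gives
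\[
p=Q(v)Q(w)(\nu+1)-\nu^2,\qquad p'=\det(\ker\varphi)=\nu(\nu-3).
\]
Since $2p'=p+1$, we find $3\nu^2-6\nu-1=Q(v)Q(w)(\nu+1)$. Thus $\nu+1$ divides $8$. So $\nu=7$ and $Q(v)Q(w)=13$, which is impossible.

Finally, suppose that $\varphi=\pm(v^*-w^*)$ on an edge, and that $w$ and all vertices beyond it have weight two. Reflecting in these in turn leads to case (V).
\end{proof}

\section{From lattices to surgeries}\label{sec:realize}
\begin{prop}\label{prop:realize}
There is a torus knot or cable of a torus knot $K'$ with $S^3_{p/q}(K')\cong Y$ and $\Delta_{K'}=\Delta_K$. In case (V), the core of this surgery is a meridian of $v$. In case (E), $K'$ is an $(a,b)$-cable of a non-trivial torus knot and $p/q=ab+1/q$.
\end{prop}
\begin{proof}
Consider the surgery diagram of $Y$ given by $P$. In case (V), let $\kappa$ be a meridian of $v$. In case (E), blow up the edge $vw$. This inserts a vertex of weight $-1$ and lowers the weights of $v$ and $w$ by one. Let $\kappa$ be a meridian of the new vertex. In either case the exterior $M'$ of $\kappa$ in $Y$ is a graph manifold. In the original diagram, $\kappa$ has linking numbers $\pm\varphi$ with the components. We measure surgery coefficients $\rho$ on $\kappa$ in the original diagram. In case (E) the coefficient $\rho$ becomes $\rho-1$ after blowing up.

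By \eqref{eq:norm}, the filling $M'(\alpha/\beta)$ has first homology of order $|p\alpha-p'\beta|$. Since $p'q-pl=1$, the manifold $\Sigma=M'(l/q)$ is a homology sphere. Let $K'\subset\Sigma$ be the core. The coefficient $\rho$ on $\kappa$ is the slope
\[
\frac{p\rho-p'}{q\rho-l}
\]
on $K'$. In particular $Y$ is $p/q$-surgery on $K'$. The coefficients $\rho=0,1$ give the slopes $p'/l$ and $(p-p')/h$, which are the two Farey parents of $p/q$.

\emph{Both parents are $L$-space slopes.} For $\rho=0$, plumbing calculus deletes $v$ in case (V) and contracts the edge in case (E). Artin's criterion is inherited by the resulting graphs.

For $\rho=1$, it lowers the weight of $v$ by one in case (V). In case (E) it deletes the edge and lowers both weights by one. The new form $Q-\varphi\otimes\varphi$ is positive definite, as $|\varphi|<1$. Let $x>0$ be supported on one component of the new graph. Its Artin function is
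\[
w_{c_{\rm can}}(x)-\tfrac12|\varphi(x)|\,(|\varphi(x)|-1),
\]
which is positive by \eqref{eq:stein} and Lemma~\ref{lem:convex}.

By the surgery exact triangle, $p/q$ lies in the interior of the set of $L$-space slopes of $M'$. So $\kappa$ is Floer simple \cite{RR}. The same holds for the core $\delta$ of the surgery on $K$.

\emph{The Alexander polynomials agree.} Since $f\cdot B=1$, the class $[\kappa]=\pm\varphi\in\Lambda^*/\Lambda=H_1(Y)$ is, up to sign, the $Y$-component of a meridian of $J$. The meridian of $K$ is $q$ times this component, and is also $\pm q[\delta]$. Thus $[\kappa]=\pm[\delta]$.

Turaev's gluing formula \cite{Turaev} expresses the torsion of $Y$ as $\Delta_K(\mu)/((\mu-1)([\delta]-1))$, where $\mu$ is the class of the meridian, and likewise for $K'$. So, after multiplying by a power of $t$, the polynomials $\Delta_K$ and $\Delta_{K'}$ agree at all $p$-th roots of unity. (There is no sign, as both equal $1$ at $t=1$ and $p>2$.) Floer simplicity gives
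\[
\frac{1-t^p}{1-t}\,\Delta_K(t)=\sum_{i=0}^{p-1}t^{a_i},\qquad a_i\equiv i\pmod p,
\]
and similarly for $K'$ with exponents $a_i'$. Differentiating at a $p$-th root of unity $\zeta\ne1$ gives $\sum a_i\zeta^i=-p\Delta_K(\zeta)/(1-\zeta)$. Hence $a_i-a_i'$ is independent of $i$, and $\Delta_{K'}=\Delta_K$ after symmetrizing.

\emph{The manifold $\Sigma$ is $S^3$.} The $L$-space interval of a Floer simple manifold is determined by its Turaev torsion and one interior slope \cite[Theorem~1.6]{RR}. So $K$ and $K'$ have the same $L$-space slopes, and $\Sigma$ is an $L$-space. Being a graph manifold homology sphere, it is a connected sum of Poincar\'e spheres, with either orientation \cite{BB}.

Root the surgery tree of $\Sigma$ at $\kappa$. The relation at each vertex expresses the meridian of its parent in terms of its own meridian and those of its children. So $\pi_1\Sigma$ is generated by the meridians of the three other leaves. By Grushko's theorem there is at most one Poincar\'e summand. The Casson--Walker surgery formula, applied to the two descriptions of $Y$, shows that $\Sigma$ has Casson invariant zero. Hence $\Sigma=S^3$.

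The knot $K'$ is not hyperbolic, so Lemma~\ref{lem:reduce} shows that it is a torus knot or a cable of one.

In case (E), the chain beginning at $w$ has determinant at least two after the weight of $w$ is lowered. So $M'$ is the union of a cable space with fiber slope $\rho=1$ and a Seifert fibered space over the disk with two exceptional fibers. Thus $K'$ is a cable of a non-trivial torus knot, with cabling slope $ab=(p-p')/h$. This fraction is reduced, so $h=1$ and $p=qab+1$.
\end{proof}

\section{Analysis of the vertex case}\label{sec:vertex}
We now show that case (V) is incompatible with the hyperbolicity of $K$. Assume that it holds. Reversing the orientations of all the spheres of $P$ if necessary, we have $\varphi=v^*$.

\begin{lemma}\label{lem:canonical}
The class $k$ restricts to $c_{\rm can}$ on $\Lambda$.
\end{lemma}
\begin{proof}
Write $m=\sum m_uu$. All the $m_u$ are positive, since $Q(m,-)=pv^*$. The isomorphism $H_1(M')\to\Z$ sends the meridian of $u$ to $m_u$. Since $K'$ has genus $g$, the formula for the Thurston norm of a graph manifold \cite{EN} gives
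\[
2g-1=m_v+\sum_um_u(\mathrm{val}(u)-2)=p|\varphi|^2+c_{\rm can}(m)-p .
\]
Here we used $\sum_um_u(Q(u)-\mathrm{val}(u))=Q(m,\sum_uu)=p$. Comparing with \eqref{eq:norm} gives $k\cdot m=c_{\rm can}(m)$. As $k\cdot u\le Q(u)-2$ for every $u$, equality holds for every $u$.
\end{proof}

The same is true for $N$, by Proposition~\ref{prop:model}. If $N=\langle q\rangle$, the generator $E=e_1-\sum f_i$ has $k\cdot E=q-2$ and $f\cdot E=1$. If $N=A_{q-1}$, then $k$ vanishes on $N$. After reflections in $N$, the class $f$ pairs to one with an end vertex $E$ and to zero with the other vertices.

A negative definite plumbing of symplectic spheres has convex neighbourhoods \cite{GS}. The contact structure on the boundary is tight, and its spin$^c$ structure is represented by $c_{\rm can}$. By (P2) and Lemma~\ref{lem:canonical}, we may use such neighbourhoods in place of the Stein fillings in Proposition~\ref{prop:sympl}. This gives a new symplectic form on $Z$, with the same canonical class, for which $C$ and all the plumbing spheres are symplectic. Scale the fillings down, so that the class of this form is close to a positive multiple of $B$.

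\begin{prop}\label{prop:sphere}
The class $f$ is represented by an embedded sphere which misses the $0$-handle of $W$. It meets each of $C$, $v$ and $E$ transversely in one point, and misses the other plumbing spheres.
\end{prop}
\begin{proof}
The monodromy of $J$ permutes $q$ copies of the fiber of $K$ cyclically. On the rest of the page it is periodic of order $pq$, and every orbit has length $p$ or $pq$. So it has an area-preserving representative without fixed points, which rotates the boundary by $1/pq$ of a turn. It preserves a primitive of the area form up to an exact form, since $\Delta_J(1)=1$. It is therefore the return map of a contact form supported by the open book.

After a small perturbation this form is non-degenerate, and it has two properties. Every closed Reeb orbit which does not cover $J$ has linking number at least two with $J$. The orbit $J$ has rotation number $\theta>1$ with respect to the Seifert framing. We take the $0$-handle to be the ball bounded by a small multiple of this form, with $C$ a cylinder over $J$ near its boundary. Then the part $C_+$ of $C$ outside this ball has greater area than $f$.

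Choose a sequence of almost complex structures which stretch the neck along the boundary of the ball and make $C$ and the plumbing spheres holomorphic. Choose them generic away from the neck and these surfaces. Every other simple holomorphic curve then has non-negative index, and hence has $\chi\ge1$.

All holomorphic curves have non-negative degree, by positivity of intersections with $C$. So $k-f$ has no holomorphic representative. Since $b^+(Z)=1$, $b_1(Z)=0$ and $\chi(f)=1$, the wall-crossing formula and Taubes' theorem show that $f$ has one \cite{Taubes,LL}. By Lemma~\ref{lem:curves}(iii), its components of degree zero are plumbing spheres. So $f=f'+x$, where $f'$ is a simple curve of degree one and $x$ is a non-negative sum of plumbing spheres. If $x\neq0$, then
\[
\chi(f')=\chi(-x)-f\cdot x\le0,
\]
a contradiction. Thus $f$ is represented by an irreducible curve, which is an embedded sphere by adjunction. Positivity of intersections gives the stated intersections.

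Suppose that this sphere meets the ball for every member of the sequence. It cannot lie in the ball, by exactness. By SFT compactness \cite{BEHWZ}, a subsequence converges to a building whose top level has a negative puncture. No component covers $C_+$, for reasons of area.

Cut a sphere far out in the sequence along the negative ends of the top level. Each resulting loop has linking number at least two with $J$. For an end at an orbit not covering $J$, this is the first property of the contact form. For an end at the $r$-fold cover of $J$, the linking number is the asymptotic winding number, which is at least $\lceil r\theta\rceil$ \cite{HWZ}. The sum of these linking numbers counts the intersections with $C$ below the cut, and the intersections above the cut are positive. This contradicts $f\cdot B=1$.
\end{proof}

\begin{prop}\label{prop:novertex}
Case (V) does not occur.
\end{prop}
\begin{proof}
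Remove from $Z$ the $0$-handle and thin neighbourhoods of $C$ and of the plumbing spheres. What remains is a cobordism $\Omega$ from $\partial_+\Omega=L\#Y$ to $\partial_-\Omega=L\sqcup Y$, obtained from $\partial_+\Omega$ by attaching a single $3$-handle. The sphere of Proposition~\ref{prop:sphere} meets $\Omega$ in a pair of pants $\Pi$. It has one boundary circle on each of $L$ and $Y$, and the third is the core of the surgery on $J$.

Let $\Omega'$ be the exterior of $\Pi$ in $\Omega$. Its boundary is $E(J)\cup M$, where $M$ is the union of $\Pi\times S^1$ and the exteriors of the two circles in $L$ and $Y$. These circles are meridians of plumbing spheres, so $M$ is a graph manifold as in Lemma~\ref{lem:graph}.

Take the family $\rho_t$ from Lemma~\ref{lem:CS}. Extend $\rho_0$ to $\pi_1\Omega=\pi_1L*\pi_1Y$ by making it trivial on $\pi_1L$. We claim that $H^2(\Omega',E(J))=0$, with coefficients in $\mathrm{Ad}\,\rho_0$. We have $H^2(\Omega,\partial_+\Omega)=0$. So the exact sequence of the triple $(\Omega,\Omega'\cup\partial_+\Omega,\partial_+\Omega)$, together with duality, identifies this group with the kernel of
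\[
H_1(\Pi,\Pi\cap\partial_-\Omega)\longrightarrow H_1(\Omega,\partial_-\Omega).
\]
The source is a copy of $\mathfrak{sl}_2(\C)$, carried by an arc from $L$ to $Y$. The boundary map takes it isomorphically to $H_0(L)=\mathfrak{sl}_2(\C)$, because $\rho_0$ is trivial on $L$. This proves the claim.

Next we extend $\rho_t$ from $E(K)$ to $E(J)$, making it abelian on the cable space. The first homology of the cable space is freely generated by $\mu_J$ and $\lambda_K$, with
\[
\mu_K=q\mu_J,\qquad \lambda_J=q\lambda_K .
\]
The representation $\rho_0$ is abelian on the cable space. Moreover $\rho_0(\mu_J)^q=\rho_0(\mu_K)\ne1$, since $\mu_K$ normally generates the knot group. So the $q$-th power map of $\PSL$ is locally invertible at $\rho_0(\mu_J)$. Define $\rho_t(\mu_J)$ to be the nearby $q$-th root of $\rho_t(\mu_K)$. It commutes with $\rho_t(\lambda_K)$, by local uniqueness of the root.

By Lemma~\ref{lem:extend}, this family extends over $\Omega'$, and hence over $M$. By Lemma~\ref{lem:graph}, some non-trivial element $\mu_J^i\lambda_J^j$ has constant $\tr^2$. Its $q$-th power has the same image as $\mu_K^i\lambda_K^{q^2j}$. So this non-trivial peripheral element of $\pi_1E(K)$ has constant $\tr^2$, contrary to Lemma~\ref{lem:CS}.
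\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $Y$ is an $L$-space, $e(Y)\ge2$. Suppose that (i) fails. By Lemma~\ref{lem:reduce}, $K$ is hyperbolic, so Sections~\ref{sec:surface}--\ref{sec:vertex} apply. Propositions~\ref{prop:dichotomy} and~\ref{prop:novertex} put us in case (E). Proposition~\ref{prop:realize} then gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $Y=S^3_{p/q}(K)$. By Section~\ref{sec:plumb}, $|e(Y)|\ge2$. If $e(Y)\le-2$, apply the theorem of Issa and McCoy \cite{IM}. If $e(Y)\ge2$, apply Theorem~\ref{thm:main}, taking $K'=K$ in case (i).
\end{proof}

\end{document}
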